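# On the Scope of Causal Semantics of Petri Nets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study BD-processes, the runs of a Petri net obtained by identifying Goltz-Reisig processes that differ only in the choice between tokens on the same place. Van Glabbeek, Goltz and Schicke proved that a structural conflict net is conflict-free iff it has exactly one maximal process up to this identification. We extend their theorem to *laminar nets*, in which concurrently enabled transitions have disjoint or nested presets. We then show that no weaker condition on such pairs of presets will do. Once a single further pattern of overlap is admitted, uniqueness of the maximal process is undecidable for every notion of maximality, and no semi-decidable notion of conflict characterises it. Already for bounded nets with that one pattern, having a largest BD-process is $\Pi^0_2$-complete, and having exactly one maximal BD-process is $\Pi^1_2$-complete.

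## 1 Introduction

This paper asks for which place/transition systems the absence of choices can be recognised from the fact that there is only one complete run.

Goltz and Reisig [GR83] defined processes for nets whose places may hold several tokens. These *GR-processes* tell tokens apart by their history, so a net without choices may have many maximal ones. Goltz [Gol86] therefore asked for a notion of abstract process, together with a notion of maximality, under which the conflict-free nets are exactly those with one maximal process. Best and Devillers [BD87] supplied the natural candidate by identifying GR-processes up to a transformation called *swapping*. The equivalence classes are the *BD-processes*.

Van Glabbeek, Goltz and Schicke [GGS11a, GGS11b] showed that BD-processes meet Goltz's requirement on *structural conflict nets*, where concurrently enabled transitions never share a preplace. They later restated this in terms of a largest BD-process [GGS21]. For arbitrary countable nets they proved one implication: without binary conflicts there is a unique maximal, and indeed a largest, BD-process [GGS11b, GGS22]. An example of Ochmański, reproduced in these papers, refutes the converse. This leaves open how far the class of nets can be enlarged, and whether a better definition of conflict or of maximality would make the restriction unnecessary.

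We answer both questions for classes defined by the ways in which the presets of concurrently enabled transitions may overlap. The theorem extends to all nets in which these presets are disjoint or nested. This admits self-concurrency, and covers all free-choice nets under arbitrary markings. The main work lies in showing that every other overlap leads to undecidability, whichever notion of maximality is used.

For this we let swaps rewrite an infinite word. Simulating space-bounded machines by single-letter changes under local constraints is an idea we take from Wrochna [Wro14], and our two-way arbiters resemble the edges of Hearn and Demaine's constraint logic [HD05]. The additional difficulty here is that every run of the net has to be accounted for, including those that represent no intended computation. The complexity of comparing two given finite firing sequences was studied by Carstensen [Car91]. Finkel and Skrzypczak [FS21] obtained $\Pi^1_2$-completeness for different problems, concerning the $\omega$-languages of labelled unbounded nets.

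Sections 2 to 4 introduce nets, processes and conflicts. Section 5 treats laminar nets. Section 6 develops the rewriting systems that Section 7 implements by nets. Section 8 derives the undecidability results and the final classification.

## 2 Place/transition systems

For multisets, $\subseteq$, $+$ and $-$ are taken pointwise, and $\cap$ is the pointwise minimum.

**Definition 1.** A *net* consists of a set of places, a set of transitions and an initial marking, which is a multiset of places. Each transition $t$ has a finite non-empty multiset ${}^\bullet t$ of preplaces and a finite multiset $t^\bullet$ of postplaces.

- A finite non-empty multiset $G$ of transitions is a *step enabled* at a marking $M$ if ${}^\bullet G\subseteq M$. It leads to $M-{}^\bullet G+G^\bullet$. Here presets and postsets are extended additively.
- A *firing sequence* is a finite or infinite word of transitions that can fire in turn from the initial marking.
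- A finite net is *bounded* if it has finitely many reachable markings.

Nets may have any cardinality unless stated otherwise.

**Definition 2.** A *swap* turns a firing sequence $\sigma_1tu\sigma_2$ into $\sigma_1ut\sigma_2$, provided that the step $\{t,u\}$ is enabled after $\sigma_1$.

- We write $\sigma\equiv\rho$ if finitely many swaps lead from $\sigma$ to $\rho$.
- $\mathrm{Run}(\rho)$ is the set of finite prefixes of sequences $\rho'\equiv\rho$.
- We write $\sigma\sqsubseteq\rho$ if every finite prefix of $\sigma$ is in $\mathrm{Run}(\rho)$. If also $\rho\sqsubseteq\sigma$, the two are *equivalent*, written $\sigma\approx\rho$.

**Lemma 1.** Let the transitions be partitioned into classes such that members of different classes share no preplace. Let $\sigma,\rho$ be firing sequences. If the projection of $\sigma$ onto each class is a prefix of that of $\rho$, then $\sigma\sqsubseteq\rho$.

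*Proof.* We may take $\sigma$ finite and use induction on its length. If $\sigma=t\sigma'$, then $\rho=\mu t\rho'$, where $\mu$ contains no member of the class of $t$. As $t$ is enabled initially, it is concurrent with each successive letter of $\mu$. Hence $\rho\equiv t\mu\rho'$, and we continue from the marking after $t$. ∎

## 3 Processes of place/transition systems

A *(GR-)process* of a net $N$ is an acyclic net with unbranched places, in which each transition has finitely many predecessors. It comes with a labelling into $N$ that preserves presets and postsets and maps the places without predecessor onto the initial marking. A *prefix* $P'\le P$ is given by a causally closed set of transitions. A GR-process is *maximal* if it is a proper prefix of no process.

A *linearisation* of $P$ lists the labels of all its transitions in a finite or $\omega$-long order compatible with causality. Let $\mathrm{Run}(P)$ be the union of the sets $\mathrm{Run}(\rho)$, for $\rho$ a linearisation of a finite prefix of $P$.

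**Definition 3.** Write $P\sqsubseteq Q$ if $\mathrm{Run}(P)\subseteq\mathrm{Run}(Q)$, and $P\approx Q$ if these sets are equal. A *BD-process* is an $\approx$-class $[P]$.

By the correspondence between finite processes and firing sequences [BD87, GGS11a], $\approx$ is the swapping equivalence of [GGS11b], and $\sqsubseteq$ is the preorder of [GGS21]. We use the following facts from these papers.

- **(F1)** $\mathrm{Run}(P)$ is closed under prefixes and $\equiv$, and any two of its elements have $\equiv$-related extensions. If $\rho$ linearises $P$, then $\mathrm{Run}(P)=\mathrm{Run}(\rho)$. Every firing sequence linearises a process, and every process of a finite net has a linearisation.
- **(F2)** Every process is a prefix of a maximal GR-process.
- **(F3)** In a finite net, every process lies below a $\sqsubseteq$-maximal one. There is a largest one iff any two finite firing sequences have $\equiv$-related extensions.

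The last fact follows, with Zorn's lemma, from the result of [GGS11b, Section 3] that every BD-run of a countable net is generated by a process. By (F1), the BD-processes of a finite net can be treated as classes of firing sequences.

**Definition 4** [GGS11b]. A BD-process $[P]$ is

- *weakly maximal*, or a *maximal GR-process up to swapping*, if it contains a maximal GR-process;
- *maximal* if $P\approx P'\le Q$ implies $Q\approx P$.

A $\sqsubseteq$-maximal BD-process is maximal, and by (F2) a maximal one is weakly maximal. On finite nets all three notions are instances of the following.

**Definition 5.** A *notion of maximality* selects in each finite net a set of weakly maximal BD-processes, such that every finite process lies $\sqsubseteq$-below a selected one.

We next express maximality in terms of firing sequences. The condition is akin to justness under the collective token interpretation, as discussed in [vG22].

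**Definition 6.** A firing sequence $\sigma$ *starves* $t$ if $t$ occurs only finitely often in $\sigma$, and $\sigma=\sigma_1\sigma_2$, where $\sigma_1$ leads to a marking $M\supseteq{}^\bullet t$ and $\sigma_2$ can fire from $M-{}^\bullet t$.

**Lemma 2.** A BD-process of a finite net is maximal iff none of its firing sequences starves a transition.

*Proof.* If $\sigma$ starves $t$, it linearises a process that leaves the tokens for ${}^\bullet t$ untouched. Adding $t$ increases the finite number of occurrences of $t$, which is an invariant of $\approx$. So the BD-process is not maximal.

Conversely, let $P\le Q$ with $Q\not\sqsubseteq P$. Some finite prefix of $Q$ is not below $P$. Add its missing transitions to $P$ one at a time, in causal order. We find $P'\approx P$ and an extension $Q'\not\sqsubseteq P'$ of $P'$ by one transition, labelled $t$. Let $\sigma_1\sigma_2$ linearise $P'$, with $\sigma_1$ finite and covering the causes of the new transition. Then $\sigma_2$ can fire with the tokens ${}^\bullet t$ set aside, and $\sigma_1t\sigma_2$ linearises $Q'$. For each prefix $\mu t$ of $\sigma_2$ we have $\sigma_1t\mu\equiv\sigma_1\mu t$. If $t$ occurred infinitely often, this would give $Q'\sqsubseteq P'$. So $\sigma_1\sigma_2$ starves $t$. ∎

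## 4 Conflicts in place/transition systems

**Definition 7** [Gol86]. A finite non-empty multiset $G$ of transitions is *in conflict* at $M$ if $G$ is not enabled at $M$, although $G(t)\cdot{}^\bullet t\subseteq M$ for every $t$. A net is *conflict-free* if this happens at no reachable marking.

**Definition 8.** A *pattern* is a pair $(A,B)$ of finite multisets with $A\cap B\neq\emptyset$, taken up to order and renaming of places. It is *nested* if $A\subseteq B$ or $B\subseteq A$, and *crossing* otherwise.

- For a set $\mathcal R$ of patterns, a net is an *$\mathcal R$-net* if $({}^\bullet t,{}^\bullet u)\in\mathcal R$ whenever distinct transitions $t,u$ share a preplace and $\{t,u\}$ is enabled at a reachable marking.
- A net is *laminar* if it is an $\mathcal R$-net for the set $\mathcal R$ of all nested patterns.

The structural conflict nets are the $\emptyset$-nets in which no reachable marking enables a step $\{t,t\}$. Every free-choice net is laminar, as is every net whose transitions have one preplace each. The simplest crossing pattern, $(\{p,s\},\{q,s\})$, is the one in Ochmański's example.

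## 5 BD-processes fit laminar nets

We first treat $\emptyset$-nets. Part (b) below extends an argument of [GGS11b, Section 6] to nets with self-concurrency.

**Lemma 3.** Let $N$ be an $\emptyset$-net.

(a) If distinct $t,u$ share a preplace and $Q$ is a process, then the projections onto $\{t,u\}$ of any two elements of $\mathrm{Run}(Q)$ are comparable in the prefix order.

(b) Let $P$ be a maximal GR-process and $\rho\notin\mathrm{Run}(P)$ a finite firing sequence. Then $N$ has a conflict, and no $Q\sqsupseteq P$ has $\rho\in\mathrm{Run}(Q)$.

*Proof.* (a) No swap exchanges $t$ with $u$, so $\equiv$ preserves the projection. Now apply (F1).

(b) Let $\sigma t$ be the shortest prefix of $\rho$ outside $\mathrm{Run}(P)$. Some $\sigma\nu$ is $\equiv$-related to a linearisation of a finite prefix $P_0$ of $P$. It can be continued within $\mathrm{Run}(P)$ by the remaining transitions of any larger finite prefix.

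Suppose that neither $\nu$ nor any of these continuations contains a transition sharing a preplace with $t$. Then $t$ is enabled after $\sigma\nu$, and the corresponding tokens at the end of $P_0$ are never consumed in $P$. This contradicts the maximality of $P$.

Hence there is $\sigma\mu u\in\mathrm{Run}(P)$ such that $u$ shares a preplace with $t$ and no letter of $\mu$ does. Now $\sigma\mu t\equiv\sigma t\mu$ is a firing sequence outside $\mathrm{Run}(P)$, so $u\ne t$. Thus $\{t,u\}$ is in conflict after $\sigma\mu$. By (a), no $\mathrm{Run}(Q)$ contains both $\sigma t$ and $\sigma\mu u$. ∎

**Theorem 1.** For a laminar net $N$ of any cardinality, the following are equivalent.

1. $N$ is conflict-free.
2. $N$ has exactly one maximal GR-process up to swapping.

They imply the next two statements. For $\emptyset$-nets all four are equivalent.

3. $N$ has exactly one maximal BD-process.
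4. $N$ has a largest BD-process.

*Proof.* Let $N$ be an $\emptyset$-net. By Lemma 3(b), weakly maximal BD-processes are $\sqsubseteq$-maximal. So the three kinds of maximality coincide, and by (F2) statements 2, 3 and 4 are equivalent. If $N$ is conflict-free, Lemma 3(b) shows that any maximal GR-process is largest. If $G$ is in conflict after $\sigma$, then two distinct members $t,u$ of $G$ share a preplace, and $\sigma t$ and $\sigma u$ are firing sequences. By Lemma 3(a) there is no largest process.

If $N$ is not an $\emptyset$-net, there are distinct $t,u$ with ${}^\bullet t\subseteq{}^\bullet u\subseteq M$ for a reachable $M$. We show that 1 and 2 both fail. Let $n$ be the largest number with $n\cdot{}^\bullet t\subseteq M$. Then $n\cdot\{t\}+\{u\}$ is in conflict at $M$.

By (F2) there is a maximal GR-process containing $u$. Applying (F2) to $N$ with $u$ deleted gives a process that no transition other than $u$ can extend. It cannot be extended by $u$ either, since it could then be extended by $t$. These two maximal GR-processes are inequivalent. ∎

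For Goltz's notion of conflict, small examples show that both hypotheses are sharp.

**Proposition 1.** For every pattern $(A,B)$ there is a finite $\{(A,B)\}$-net that has a conflict and satisfies statements 3 and 4. If the pattern is crossing, the net also satisfies statement 2.

*Proof.* Take transitions $a,b$ with presets $A,B$.

In the nested case, let both return what they consume, and start from $A+B$. There is a conflict, as in the preceding proof. The two transitions always commute, so all sequences containing both infinitely often are equivalent and largest. Every other sequence starves $a$ or $b$.

In the crossing case, put $D=A\cap B$, give $a,b$ empty postsets and start from $A+B-D$. Add a transition $c$ that has a private preplace with one token and produces $D$. Initially $\{a,b\}$ is in conflict. Each transition fires at most once, since neither $2A$ nor $2B$ is contained in $A+B$. The non-extendable firing sequences are $acb\equiv cab\equiv cba\equiv bca$. ∎

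The conflict in the last net merely delays a transition. One might hope to repair the theorem by disregarding such conflicts. The rest of the paper shows that no effective repair exists.

## 6 Rewriting infinite paths

All constructions from here on are effective.

**Definition 9.** A *path system* is a finite directed multigraph with a root, together with

- a division of the edges into *light* and *heavy* ones, such that a light edge leaves every vertex, and
- a set of *rules*, each a pair of paths of length two with the same source and the same target.

A *path* of the system is an infinite path from the root. A *move* replaces an occurrence of either side of a rule by the other side.

As in Definition 2, $x\sqsubseteq y$ means that every finite prefix of $x$ is a prefix of a path obtained from $y$ by finitely many moves, and $\approx$ is the kernel of this preorder. Rules of length one are expressed by appending each possible next edge.

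Let $\mathcal F$ be a finite set of length-preserving functions $\Delta^+\to\Delta^+$ computable in linear space. We use a deterministic Turing machine that never leaves its input cells and senses the first and last of them. Its tape alphabet $\Theta\supseteq\Delta$ has a projection $\theta\mapsto\bar\theta$ onto $\Delta$. A configuration is *final* if the head is on the last cell in the state $\mathit{end}$. We require two properties.

- Final configurations have no successor, and *every* configuration leads to a final one.
- For each $f\in\mathcal F$ there is a state $\mathit{start}_f$. Started in it on the last cell of a tape with projection $v$, the machine ends with a tape with projection $f(v)$.

To obtain such a machine, initialise auxiliary tracks and compute $f$ in place. After each step, mark the current cell, increment a counter on a separate track, and return to the mark. On completion, overflow or a missing mark, proceed to a final configuration. The base of the counter is chosen so that genuine computations do not overflow.

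The *anchored system* of $\mathcal F$ has the vertices $\mathit{in}$ (the root), $\mathit{left}$, $\mathit{right}$ and $\mathit{out}$, and these edges:

- for $\delta\in\Delta$, *plain* edges $\mathit{in}\to\mathit{out}$ and $\mathit{out}\to\mathit{out}$;
- for $\theta\in\Theta$, edges $\mathit{in}\to\mathit{left}$, $\mathit{left}\to\mathit{left}$, $\mathit{right}\to\mathit{right}$ and $\mathit{right}\to\mathit{out}$;
- for each pair of a state and a tape symbol, edges from each of $\mathit{in},\mathit{left}$ to each of $\mathit{right},\mathit{out}$.

The *floating system* arises by identifying $\mathit{in}$ with $\mathit{out}$, and the two plain edges of each letter with each other. Heavy edges will be specified in each application.

A *chamber* is a non-empty segment of non-plain edges from $\mathit{in}$ to $\mathit{out}$ whose inner vertices are $\mathit{left}$ or $\mathit{right}$. Chambers are exactly the configurations of the machine. There are three kinds of rules.

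- **(R1)** The machine makes a step.
- **(R2)** In a final chamber, the last cell $\theta$ becomes the plain edge $\bar\theta$. The head moves to the preceding cell, still in the state $\mathit{end}$, or disappears if the chamber had length one.
- **(R3)** With the head on the last cell, $\mathit{end}$ is replaced by some $\mathit{start}_f$.

Each changes at most two adjacent edges and keeps their outer endpoints.

A path is *proper* if it visits $\mathit{out}$ infinitely often, so that it consists of plain edges and chambers. Its *value* in $\Delta^\omega$ is obtained by replacing each chamber by the projected tape of the final configuration to which it leads. We identify words in $\Delta^\omega$ with plain paths.

**Lemma 4.**

(a) Moves preserve properness. A move either preserves the value or exchanges factors $v$ and $f(v)$ in it, for some $f\in\mathcal F$.

(b) A chamber can be turned into its value by moves that keep every visit to $\mathit{out}$. Every proper path is equivalent to its value.

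(c) In a plain path, factors $v$ and $f(v)$ can be exchanged by moves that change no other position.

In the anchored system, "factor" is to be read as "prefix".

*Proof.* Rules (R1) and (R2) preserve the value in both directions, since the machine is deterministic. Rule (R3) changes the value of a chamber from $v$ to $f(v)$. This gives (a).

For (b), apply (R1) until the chamber is final, and then apply (R2) repeatedly. Any finite number of chambers can be dissolved in this way, or rebuilt from the value.

For (c), build a final chamber on $v$ by reversing (R2), apply (R3), and dissolve the chamber. ∎

In the anchored system, proper paths are therefore ordered as their values are under exchanges of prefixes $v$ and $f(v)$. An improper path of that system has no plain edge, so it lies above no proper path.

**Lemma 5.**

(a) It is $\Pi^0_2$-hard to decide whether a path system has a largest path.

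(b) It is $\Pi^1_2$-hard to decide whether every path is equivalent to one with finitely many heavy edges.

*Proof.* We use anchored systems.

(a) Given a program $e$, take $\Delta=\{0,1\}$ and no heavy edges. Let $f$ change the leftmost $1$ of $v$, at position $i$, to $0$ if $e$ halts on $i$ within $|v|$ steps. Otherwise let $f(v)=v$.

Suppose that $e$ halts on all $i\ge1$. Every finite path from the root extends to a proper path ending in $0^\omega$, and finitely many moves turn this into $0^\omega$. So $0^\omega$ is largest. If $e$ diverges on $i$, no move changes the $i$-th letter of the value. Then $0^\omega$ and $1^\omega$ have no upper bound. Totality is $\Pi^0_2$-complete.

(b) By the normal form for analytical sets [Rog67], there is a decidable predicate $\Phi$ for which the set of all $e$ with
$$\forall\alpha\in\{0,1\}^\omega\ \exists\beta\in\mathbb N^\omega\ \forall i.\ \Phi(e,\alpha{\upharpoonright}i,\beta{\upharpoonright}i)\tag{$*$}$$
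is $\Pi^1_2$-complete. Let $s_1,s_2,\dots$ list each element of $\mathbb N^*$ infinitely often, with $s_n$ computable in space $O(n)$. For $m<n$ write $m\prec_\alpha n$ if

- $s_n$ extends $s_m$ by one element and $|s_n|\le n$, and
- for each $i\le|s_n|$, a fixed algorithm confirms $\Phi(e,\alpha{\upharpoonright}i,s_n{\upharpoonright}i)$ within $n$ steps.

This can be decided in linear space from $\alpha{\upharpoonright}n$. Moreover, $(*)$ holds iff for every $\alpha$ there is an infinite chain $n_1\prec_\alpha n_2\prec_\alpha\cdots$.

A letter of $\Delta$ consists of a bit and either no marker, an *open* marker or a *closed* marker. The bits of a word form $\alpha$. The heavy edges are the plain edges with an open marker. A closed marker at $m$ is *wrong* if there is a next marker, at $n$ say, and $m\not\prec_\alpha n$.

We use two functions. They act only on words that end in a marker, at $n$ say, whose preceding marker, at $m$ say, is open.

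- $f_1$ closes the marker at $m$, provided that $m\prec_\alpha n$ or that there is a wrong marker before $m$.
- $f_2$ deletes the marker at $m$, provided that the marker preceding it, if any, is open.

In all other cases they are the identity. In both directions, these exchanges preserve $\alpha$ and the absence of wrong markers. They never create a marker beyond all existing ones.

Assume that every path is equivalent to one with finitely many heavy edges. Given $\alpha$, apply this to the plain path with bits $\alpha$ and open markers everywhere. The equivalent path is proper, and it differs from its value in finitely many positions. By the invariants, this value has bits $\alpha$, infinitely many markers and no wrong marker. Almost all its markers are closed, so they yield an infinite chain.

Conversely, assume $(*)$. Improper paths have no heavy edges, so it suffices to consider a plain path $x$ with infinitely many markers. If $x$ has a wrong marker, all later markers can be opened and closed at will. Then $x$ is equivalent to the path in which they are all closed.

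Otherwise each closed marker can be opened and closed again, so $x$ is equivalent to a path with infinitely many markers, all open. By $f_2$, all such paths with the same $\alpha$ are equivalent. Choose one whose markers form an infinite chain. By $f_1$ it is equivalent to the path in which these markers are all closed. ∎

We now encode paths so that moves become changes of single bits. A path $x$ *complies* with $g\in\{0,1\}^\omega$ if $x_{j+2}$ is light whenever $g_j=0$.

A *block* consists of $d\geq2$ bits: one per edge, one per rule, and finally a *gate*. Apart from its gate, it is a pair of a set of edges and a set of rules. A *unit* is one of the following:

- a single block $(\{e\},\emptyset)$, standing for $e$;
- two blocks $(E_1,\{\varrho\})(E_2,\emptyset)$, standing for either side of a rule $\varrho=(e_1e_2,e_1'e_2')$, where $E_i\subseteq\{e_i,e_i'\}$ and $E_1\times E_2$ contains $(e_1,e_2)$ or $(e_1',e_2')$.

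Let $Z\subseteq\{0,1\}^\omega$ consist of those sequences of units for which every choice of sides gives a path complying with the gates. Thus the $j$-th gate of $z$ is $z_{jd}$. The *reading* of $z$ is the path obtained by always choosing the first side. If $x$ complies with $g$, we write $\langle x,g\rangle$ for the word with single units, reading $x$ and gates $g$. A *flip* changes one bit and stays within $Z$. Flips define $\sqsubseteq$ and $\approx$ on $Z$ as before.

**Lemma 6.**

(a) One can compute $w\ge d$ and sets $W_n\subseteq\{0,1\}^{w+1}$ of *forbidden windows*, depending only on $n$ modulo $d$, with the following property. A finite or infinite word $z$ is a prefix of a word in $Z$ iff $z_{n-w}\cdots z_n\notin W_n$ for all its positions $n$. Here $z_i=0$ for $i\le0$.

(b) Every such prefix of length $jd-1$ can be continued by either value of the gate.

(c) A flip changes the reading by at most one move. If $z$ has reading $x$ and gates $g$, then $z\approx\langle x,g\rangle$ by flips that change no gate. Such flips also connect $\langle x,g\rangle$ and $\langle x',g\rangle$ whenever $x,x'$ comply with $g$ and are one move apart.

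(d) $z\sqsubseteq z'$ iff the same holds for their readings.

*Proof.* (a) Membership in $Z$ is a condition on any four consecutive blocks. The padding is recognisable because genuine blocks are non-zero. So $w=4d$ suffices to describe $Z$. We also forbid each window that has no infinite continuation, which is a computation on a finite graph.

(b) Raising a gate is always allowed. To make gate $j$ zero, keep the units covering the first $j$ blocks and continue with single units of light edges. The kept units end at block $j+1$ at the latest.

(c) Flipping a gate does not affect the reading. An edge bit can be flipped only within a double unit, where it does not affect the reading either. Flipping a rule bit exchanges a double unit with two single units that spell one of its sides.

All double units of a rule are connected by flips, through the one with $E_i=\{e_i,e_i'\}$. Hence a double unit can be resolved into either side, and rebuilt from it. This gives the other two claims.

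(d) The first $j$ blocks determine the first $j$ edges of the reading, so (c) gives "only if". For "if", use (c) and $\langle x,g\rangle\approx\langle x,1^\omega\rangle$. ∎

## 7 One crossing pattern simulates every path system

Fix a crossing pattern $(A,B)$. Put $D=A\cap B$, $A'=A-D$ and $B'=B-D$. Since $A'$ and $B'$ have disjoint supports and $D\neq\emptyset$, we may assume $D\not\subseteq A'$. Our nets are made of two kinds of components.

An *arbiter* is a fresh copy of the places of the pattern, with a *first* transition with preset $A$ and a *second* with preset $B$. These two return nothing to the arbiter. Other transitions may add a *request* $A'$ for the first, a request $B'$ for the second, or a *permit* $D$. The marking of the arbiter is then $\varepsilon A'+\varepsilon'B'+pD$. Here $\varepsilon,\varepsilon'$ count the pending requests, and $p$ is the number of permits minus the number of firings.

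**Observation 1.** Let $\varepsilon,\varepsilon'\in\{0,1\}$ and $p\le\max(1,\varepsilon+\varepsilon')$.

(a) A transition without a pending request is disabled.

(b) If $p\ge1$, each transition with a pending request is enabled. The two form a step iff $(\varepsilon,\varepsilon',p)=(1,1,2)$.

(c) If $p\le0$, the second transition is disabled. So is the first, unless $\varepsilon=\varepsilon'=1$.

In (a) the marking is contained in the preset of the other transition. In (c) it is contained in $A'+B'$, which does not contain $B$.

Write $\#t$ for the number of firings of $t$ so far. A *guard* of $t$ is a constraint $\lambda\cdot\#t\le\mu+\sum_v\lambda_v\cdot\#v$ with natural coefficients and $\lambda\ge1$. It is enforced by a place with $\mu$ initial tokens, to which each $v$ adds $\lambda_v$ tokens and from which only $t$ takes tokens, $\lambda$ at a time.

A net made of arbiters and guards is an $\{(A,B)\}$-net. Lemma 1 applies to it, each arbiter forming one class and each other transition a class of its own.

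Given a path system, take $Z,d,w,W_n$ from Lemma 6. Its *base net* executes the following *events*, for $n\in\mathbb Z$ and $v\in\{0,1\}$: a *tick* $c_n$, *requests* $q_n^v$, *answers* $a_n^v$ and a *release* $r_n$. Both answers eventually happen, and their order represents bit $n$.

Initially, $c_n,q_n^0,q_n^1,a_n^0$ for $n\le0$, and $r_n,a_n^1$ for $n\le-w$, count as having happened. Choose a multiple $K\ge w+2$ of $d$. There is one transition for each of the six kinds of events and each residue modulo $K$. Its successive firings are the remaining events of that kind and residue, in increasing order.

For each residue, the transitions of $a_n^0$ and $a_n^1$ form an arbiter. The event $q_n^v$ issues the request for $a_n^v$, and each of $c_{n-1}$ and $r_n$ issues a permit. Accordingly, the arbiter of index $1$ starts with a permit, those of indices $-w<n\le0$ start with a request for $a_n^1$, and the others start empty.

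The other events have *clauses*, each of which must contain an event that has happened.

| Event | Clauses |
|---|---|
| $q_n^v$ | $\{c_{n-1}\}$, and for each $b_w\cdots b_1v\in W_n$ the *window clause* $\{a_{n-1}^{1-b_1},\dots,a_{n-w}^{1-b_w}\}$ |
| $c_n$ | $\{c_{n-1}\}$, $\{q_n^0,a_n^1\}$, $\{q_n^1,a_n^0\}$, $\{a_{n-w-1}^0\}$, $\{a_{n-w-1}^1\}$ |
| $r_n$ | $\{q_n^0\}$, $\{q_n^1\}$, $\{c_{n+w}\}$ |

Clauses are implemented by guards. For an event $g$ of index $n$, let $\delta(g)=(m-n)/K$, where $m$ is the index of the next event of its transition. Thus $\delta(g)\ge1$ iff $g$ has happened. For each clause $C$ of the next event of a transition $t$, we keep a place with
$$|C|-1+\sum_{g\in C}\delta(g)$$
tokens. The transition of each member of $C$ adds one token, and $t$ takes $|C|$ tokens.

This number is initially non-negative. Indeed, it equals $\sum_{g\in C^-}\delta(g)-1$, where $C^-$ is the corresponding clause of the previous event of $t$. Initially all members of $C^-$ have $\delta\ge0$, and one of them has happened.

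**Lemma 7.** The base net is bounded. An event that has not happened is enabled exactly under these conditions.

- For a tick, request or release: each of its clauses contains an event that has happened.
- For $a_n^v$: the request $q_n^v$ has happened, and if $a_n^{1-v}$ has happened then so has $r_n$.

Every event of index $n$ happens after $c_{n-1}$ and before $c_{n+w+1}$.

*Proof.* Singleton clauses are implemented exactly. By induction along a firing sequence, the arbiter of index $n$ therefore receives first a permit, then the two requests, and then the second permit. It receives nothing else before $c_{n+K-1}$, which comes after both answers. So Observation 1 applies, and the state $(1,1,0)$ does not occur. This proves the claim on answers and the last sentence. All clause members then have bounded $\delta$, so the net is bounded.

Larger clauses belong to events of index $n$ that also have the clause $\{c_{n-1}\}$. Once $c_{n-1}$ has happened, so have all events of index at most $n-K$. Then $\delta\ge0$ for all members of the clause. Its place thus holds at least $|C|$ tokens iff a member has happened. ∎

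The *record* $z$ of a firing sequence has $z_n=v$ if $a_n^v$ is the first answer of index $n$.

**Lemma 8.** In the base net:

(a) Every finite firing sequence extends to an infinite one, and in an infinite one all events happen.

(b) The records of the infinite firing sequences are exactly the words of $Z$.

(c) For infinite firing sequences, $\sigma\sqsubseteq\rho$ iff the same holds for their records.

*Proof.* We first show that a record has no forbidden window. Note that
$$q_n^{z_n}\text{ happens before }c_n.\tag{1}$$
This is clear if an answer of index $n$ precedes $c_n$. Otherwise the clauses of $c_n$ force both requests to precede it. Before $c_n$, none of $r_{n-w},\dots,r_{n-1}$ has happened, so only first answers of these indices are available. The window clauses of $q_n^{z_n}$ therefore give $z_{n-w}\cdots z_n\notin W_n$.

(a) Suppose that nothing is enabled, and let $c_{n-1}$ be the last tick. Each index below $n$ has a request and hence an answer. By Lemma 6(a), $z_1\cdots z_{n-1}$ has an allowed continuation $v$. So $q_n^v$ has happened, and with it an answer of index $n$.

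Put $m=n-w-1$. Both answers of index $m-1$ have happened, and every window clause of index $m$ contains one of them. Hence both requests, the release and both answers of index $m$ have happened. But then $c_n$ is enabled, a contradiction.

Only finitely many events can precede a given tick. So an infinite sequence contains all ticks, and hence all remaining events.

(b) For $z\in Z$, the *schedule of $z$* proceeds in rounds $n=1,2,\dots$. Round $n$ consists of
$$q_n^{z_n}\ a_n^{z_n}\ c_n,$$
followed by the missing events of index $n-w$, in the order request, release, answer. The first request is enabled because $z$ has no forbidden window. The missing request is enabled because both answers of index $n-w-1$ have happened.

(c) A swap changes the record by at most one flip, and each prefix of the record is determined by a prefix of the sequence. This gives "only if".

By Lemma 1, infinite sequences with the same record are equivalent. Now let $z,z'\in Z$ differ only at $m$. Modify the schedule of $z$ by starting round $m$ with $q_m^0q_m^1c_m$, and leaving both answers of index $m$ to the end of round $m+w$.

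For $m<n\le m+w$, the request $q_n^{z_n}$ remains enabled. A forbidden window ending in $z_n$ differs from the windows of both $z$ and $z'$, and hence differs from them at a position other than $m$. At the end of round $m+w$ the two answers form a step. Its two orders give the records $z$ and $z'$.

So sequences whose records are finitely many flips apart are equivalent. Suppose that the record of $\sigma$ is below that of $\rho$, and take a finite prefix of $\sigma$. Then some sequence equivalent to $\rho$ has a record agreeing with that of $\sigma$ at all indices occurring in this prefix. By Lemma 1 the prefix lies in $\mathrm{Run}(\rho)$. ∎

## 8 BD-processes fit no larger class

We first determine the exact complexity of statements 3 and 4 of Theorem 1.

**Theorem 2.** For finite nets, having a largest BD-process is $\Pi^0_2$-complete, and having exactly one maximal BD-process is $\Pi^1_2$-complete. For every crossing pattern $(A,B)$, both lower bounds hold for bounded $\{(A,B)\}$-nets.

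*Proof.* The first problem is in $\Pi^0_2$ by (F3), as $\equiv$ is decidable on finite sequences. It is hard for base nets by Lemmas 5(a), 6(d) and 8.

By Lemma 2, representing a maximal BD-process is a $\Pi^1_1$ property of a firing sequence. Such sequences exist by (F3). The statement that any two of them are equivalent is therefore $\Pi^1_2$.

For hardness we reduce from Lemma 5(b). Extend the base net by an arbiter with first transition $u$ and second transition $k$, the *key*. Initially it holds a permit and a request for $k$. Write $u_j$ for the $j$-th firing of $u$, with $u_0$ counted as having happened. We make these additions, for all $j\ge1$:

- $c_{jd-1}$ issues a request for $u$ and gets the clause $\{u_{j-1}\}$;
- $c_{jd}$ issues a permit to the new arbiter and gets the clause $\{u_j,a_{jd}^0,k\}$;
- $k$ adds a token to the place of each window clause, which makes that clause void from then on.

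The new clauses amount to $\#u\ge j-1$ and $(\#u-j+1)+\delta(a_{jd}^0)+\#k\ge1$. They are guards, since $j$ increases by $K/d$ with each firing of the tick transition concerned.

Before $k$ fires, the new arbiter is in one of the states $(0,1,1)$, $(1,1,1)$, $(0,1,0)$, $(1,1,2)$. Afterwards it is in one of $(0,0,0)$, $(1,0,0)$, $(1,0,1)$. So the net is bounded and $k$ fires at most once. Whenever a new clause blocks the next tick, $u$ is enabled. Hence Lemma 8(a) still holds, and $u$ occurs infinitely often in every infinite sequence. In particular, no finite process is maximal.

*Sequences without the key.* Lemma 8(b,c) holds for these with the same proof, on inserting $u_j$ directly after $c_{jd-1}$ in the schedules. An infinite sequence of this kind can starve only $k$. It does so iff almost every $u_j$ fires in the state $(1,1,2)$, that is, after $c_{jd}$.

If $u_j$ follows $c_{jd}$, then $a_{jd}^0$ precedes $c_{jd}$, so gate $j$ of the record is $0$. Conversely, if that gate is $0$, then $u_j$ can be scheduled directly after $c_{jd}$. By Lemma 2, the sequence is thus non-maximal iff its record is equivalent to one with almost all gates $0$. By Lemma 6(d), this holds iff its reading is equivalent to a path with finitely many heavy edges.

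*Sequences with the key.* Consider an infinite sequence with record $z$ in which $k$ follows exactly $j$ firings of $u$. Then $c_{jd}$ precedes $k$, since $k$ needs a permit. By (1), $z_1\cdots z_{jd}$ has no forbidden window.

For any $z\in\{0,1\}^\omega$ with this property, let $S(z,j)$ be the schedule of $z$ with these insertions: $u_i$ directly after $c_{id-1}$ for $i\le j$, the key directly after $c_{jd}$ (at the start if $j=0$), and $u_i$ directly after $c_{id}$ for $i>j$. By Lemma 1, the given sequence is equivalent to $S(z,j)$.

The modified schedule of Lemma 8(c) now works at every positive position $m\ge jd$. The window clauses are void after $k$, and for $m=jd$ both requests are enabled by Lemma 6(b). With Lemma 1 it follows that the class of $S(z,j)$ does not depend on the bits from position $jd$ on.

For $j\ge1$ we may thus assume $z_{jd}=0$. Then $u_j$ can be postponed until directly after $c_{jd}$, where it forms a step with $k$. Hence $S(z,j)\approx S(z,j-1)$. By induction, all infinite sequences containing $k$ are equivalent. Every finite sequence extends to one of them, so they form the largest BD-process.

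This BD-process is maximal. It is the only maximal one iff every path is equivalent to one with finitely many heavy edges. ∎

Theorem 2 concerns two particular notions of maximality. To treat all of them at once, we need nets in which *all* infinite processes can be equivalent. Improper paths stand in the way, and we exclude them by unbounded counters.

**Theorem 3.** Let $(A,B)$ be crossing. From a Turing machine one can compute a finite $\{(A,B)\}$-net without reachable deadlock, such that:

- if the machine halts on the empty input, all infinite processes are equivalent;
- otherwise, there are two finite processes without a common upper bound.

*Proof.* Let $\Delta=\{\square,0,1\}$. Put $f(v)=\square^{|v|}$ if the machine halts within $|v|$ steps, and $f(v)=v$ otherwise. Take the floating system of $\{f\}$, and add the rules $(b\delta,\square b)$ on plain edges, for $b\in\{0,1\}$ and $\delta\in\Delta$. The light edges are those ending in $\mathit{out}$.

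Extend the base net by a *side part*. It has an initially empty arbiter with first transition $u$ and second transition $k$. Transitions $\ell_u,\ell_k$ issue the requests for $u,k$, a transition $\ell$ issues the permits, and there is one more transition $h$. The *budget* is one plus the number of ticks $c_{jd}$, $j\ge1$, so far. The guards are
$$\begin{gathered}\#\ell_u\le\min(\#u+1,\ 2\#k+1),\qquad \#\ell_k\le\min(\#k+1,\ 2\#u+1,\ 2\#h+2),\\ \#\ell\le\min(\#\ell_u+\#\ell_k,\ \text{budget}),\qquad 2\#h\le\#k.\end{gathered}$$
In addition, $q_{jd}^1$ requires $\#u+2\#h\ge j$. The guards ensure the hypothesis of Observation 1. In particular, $k$ fires only if $\#u+\#k$ is below the budget, so each budget allows only finitely many firings of the side part.

*Behaviour of the side part.* Call a word over $\{u,k\}$ *balanced* if all its prefixes satisfy $\#u\le2\#k+1$ and $\#k\le2\#u+1$. The new arbiter always produces a balanced word, and every finite balanced word has a balanced continuation.

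Once $\ell_u,\ell_k,\ell,h$ have fired as often as possible, every letter that keeps the balance is requested, and $p=\min(\varepsilon+\varepsilon',\text{budget}-\#u-\#k)$. So with budget $j$ the side part can follow any balanced word for $j$ letters. It then reaches $\#u+2\#h=j-(\#k\bmod2)$.

The new condition on $q_{jd}^1$ can therefore always be met after $c_{jd}$. The proof of Lemma 8(a) goes through, choosing $v=0$ at gates by Lemma 6(b). In an infinite sequence $\#u+2\#h$ is unbounded, and the guards then force every transition to occur infinitely often. By Lemma 1, its class is determined by the pair $(z,y)$ of its record and its projection onto $\{u,k\}$.

Call $j$ *free for $y$* if the side part, following $y$ with budget $j$, can reach $\#u+2\#h\ge j$. Along a fixed $y$ no transition of the side part disables another. So all ways of following $y$ as far as possible reach the same, largest, firing counts.

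If $y_1\cdots y_j$ contains an even number of $k$'s, then $j$ is free. If that number is odd and $y_{j+1}=k$, then $j$ is not free, since this $k$ needs budget $j+1$. Thus infinitely many $j$ are not free.

Call $(z,y)$ *feasible* if $z\in Z$, the infinite word $y$ is balanced, and gate $j$ of $z$ is $0$ whenever $j$ is not free. By (1), the pair of every infinite sequence is feasible. Conversely, a feasible pair is realised by the schedule of $z$, letting the side part follow $y$ as far as possible at the start and after each $c_{jd}$. The same works for the modified schedules. So feasible pairs with the same $y$ and with records one flip apart give equivalent sequences.

*Reduction to plain paths.* Let $(z,y)$ be feasible. Infinitely many gates are $0$, so the reading of $z$ is proper. Let $x$ be its value. By Lemma 4(b), dissolving a chamber never makes a light position heavy. We can therefore resolve double units, dissolve chambers and then lower gates, all by flips between feasible pairs. Any finite part of these changes can be made starting from $z$, or undone starting from $\langle x,0^\omega\rangle$. By Lemma 1, $(z,y)$ gives the same class as $(\langle x,0^\omega\rangle,y)$.

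When all gates are $0$, the class does not depend on $y$. To see this, fire $y_j$ directly after $c_{jd}$, and fire $\ell_u,\ell_k,\ell,h$ whenever possible. As $w\ge d$, this is early enough for the request $q^1_{jd}$ in round $jd+w$. The budget at the firing of $y_j$ is $j+1$. So distinct letters $y_j,y_{j+1}$ can fire as a step whenever both orders are balanced.

Now let balanced words $y,y'$ first differ at a position where $y'$ has the letter $t$. The next $t$ in $y$ can be moved forward to this position through balanced words. Repeating this produces any prefix of $y'$, and Lemma 1 gives the independence of $y$.

Thus every infinite sequence lies in a class $[x]$ determined by a plain path $x$. By Lemma 6(c), the added rules do not change this class.

*The halting case.* Let the machine halt within $H\ge1$ steps, and let $n\ge H$. The word $y=(uk)^{2n}u^H(uk)^\omega$ is balanced, and $4n,\dots,4n+H$ are free for it. After raising these gates, we may use heavy edges at the positions $4n+2,\dots,4n+H+1$. By Lemmas 4(c) and 6(c), the letters of $x$ at these positions can be replaced by $\square^H$ without changing $[x]$.

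Before doing so, use the added rules to move the first non-blank letter to position $4n+2$, if it lies further left. This leaves only blanks behind. Hence blanking the first $4n+H+1$ letters of any $x$ preserves its class.

As $n$ is arbitrary, Lemma 1 gives $[\square^\omega]\sqsubseteq[x]$. Also $[x_1\cdots x_n\square^\omega]=[\square^\omega]$ for all $n\geq H$, which gives $[x]\sqsubseteq[\square^\omega]$. So all infinite sequences are equivalent.

*The non-halting case.* Now $f$ is the identity, so no move changes the first non-blank letter of the value. Hence no swap in an infinite sequence changes it. Take two finite firing sequences whose records begin with the single units of the plain edges $0$ and $1$ respectively. No infinite sequence lies above both. Since there is no deadlock, no finite one does either. ∎

The nets of Theorem 3 are unbounded. We do not know whether uniqueness of the weakly maximal BD-process is undecidable for bounded nets. We also leave open the complexity of statements 3 and 4 of Theorem 1 on laminar nets.

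We can now say exactly for which sets of patterns BD-processes meet Goltz's requirement.

**Corollary 1.** For a set $\mathcal R$ of patterns, the following are equivalent.

1. Every pattern in $\mathcal R$ is nested.
2. An $\mathcal R$-net is conflict-free iff it has exactly one maximal GR-process up to swapping.
3. There are a notion of maximality and a semi-decidable property "has a conflict" of finite nets, such that a finite $\mathcal R$-net lacks this property iff exactly one of its BD-processes is selected.

With "exactly one maximal BD-process" or "a largest BD-process" in its place, statement 2 holds iff $\mathcal R=\emptyset$.

*Proof.* "1 ⇒ 2": By Theorem 1.

"2 ⇒ 3": Take weak maximality. A conflict in the sense of Definition 7 is witnessed by a finite firing sequence and a finite multiset, so having one is semi-decidable.

"3 ⇒ 1": Suppose that $\mathcal R$ contains a crossing pattern, and consider the nets of Theorem 3. Their finite processes are not weakly maximal. So any notion of maximality selects exactly one BD-process if the machine halts, and at least two otherwise. Statement 3 would make non-halting semi-decidable.

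The last claim follows from Theorem 1 and Proposition 1. ∎
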